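\documentclass[reprint,nofootinbib,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Thermodynamic derivation of the order, period and coherence\\
of condensate beads in an exciton ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a macroscopically ordered exciton state (MOES) from the Gibbs distribution of a quasi-one-dimensional Bose field with binding contact forces and dipolar repulsion. In the limit of a short healing length we prove that the ring splits into equal, evenly spaced and mutually incoherent beads. Their number obeys a closed equation without fitting parameters, which replaces the Arrhenius law. For a weak dipolar tail the array emerges through an entropy-driven transition that becomes second order in this limit.
\end{abstract}

\maketitle

Cold gases of indirect excitons in coupled quantum wells combine Bose degeneracy with strong dipolar forces. Below a few kelvin the external ring of their photoluminescence pattern turns into a necklace of beads, known as the macroscopically ordered exciton state (MOES) \cite{Butov}. The beads are evenly spaced. Coherence extends over distances comparable to one bead, but not from bead to bead \cite{High}.

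Levitov \textit{et al.} \cite{Levitov} traced the pattern to an instability of exciton transport, and Sugakov \cite{Sugakov} to islands of an exciton liquid. Andreev \cite{Andreev13} proposed an equilibrium theory. For $N$ excitons in $n$ beads it weighs a boundary energy $\sigma$ against the entropy of independent phases,
\begin{equation}
F=n\sigma-\tfrac12nk_BT\ln(\mathrm{const}\times NT/n),
\label{old}
\end{equation}
and arrives at the Arrhenius law $n\propto NTe^{-2\sigma/k_BT}$. The beads are taken to be identical and mutually incoherent, and $\sigma$ is fitted. Later work linked this picture to resonant pairing \cite{Andreev15} and to a roton instability stabilized by three-body repulsion \cite{Andreev17}. The period of the fragmented state still came from the same phenomenological balance.

Rigorous results cover separate parts of the problem. Giuliani, Lebowitz and Lieb \cite{GLL} proved that sharp domains with a long-range repulsion have periodic ground states, whose period had been studied in \cite{Nielsen}. Mean-field functionals were treated in \cite{Butta}. Neither setting has a condensate phase or thermal disorder of the domains. For a real field with a symmetric double well and no long-range force, entropy is known to lower the cost of a domain wall \cite{Otto,Bertini}, but the walls do not order. The large deviation theorem of \cite{Bertini} also assumes a length-to-temperature relation that would exclude coherent beads.

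A theory is therefore needed in which the order, the period and the coherence all follow from one statistical weight. Here we prove that they do, for a complex field at positive temperature. No shape, size or number of beads is assumed. The main text presents the argument, and the Supplemental Information [SI] contains the complete proofs.

We describe a ring with a fixed radial profile by a classical Bose field $\Psi(X)$. This is the usual description of highly occupied modes. The ingredients are those of \cite{Andreev17}: a two-body contact force, a three-body repulsion and a dipolar tail $\mathcal V$. We work in the range where the contact force is attractive and binds a liquid. The local energy density is
\begin{equation*}
\frac{\hbar^2}{2m}|\Psi'|^2-\mu_0|\Psi|^2-\frac{g_2}{2}|\Psi|^4+\frac{g_3}{6}|\Psi|^6,
\end{equation*}
with $g_2,g_3>0$. At $\mu_0=-3g_2^2/8g_3$ a liquid of density $\rho_0=3g_2/2g_3$ coexists with the vacuum. Its healing length is $\xi=\hbar/\sqrt{2m|\mu_0|}$, and the two edges of a bead together cost
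\begin{equation}
\sigma=|\mu_0|\rho_0\xi .
\end{equation}
We measure lengths in units of the ring width $w$ and energies in units of $\sigma$. With $\psi=\Psi/\sqrt{\rho_0}$, $\rho=|\psi|^2$, $\varepsilon=\xi/w$ and $\theta=k_BT/\sigma$, the Gibbs weight on a ring of length $L$ is $e^{-E/\theta}$, where
\begin{gather}
E=\int_0^L\Bigl[\varepsilon|\psi'|^2+\frac{V}{\varepsilon}\Bigr]dx+U(\rho),\quad V=\rho(1-\rho)^2,
\label{E}\\
U(\rho)=\frac12\int_0^L\!dx\int_{\mathbb R}dy\,v(x-y)\rho(x)\rho(y).\nonumber
\end{gather}
Here $\rho$ is continued periodically and $v(x)=\rho_0^2w^2\mathcal V(wx)/\sigma$. We allow any integrable repulsion of the form
\begin{equation}
v(x)=\int_0^\infty e^{-\alpha|x|}\,\nu(d\alpha),
\label{v}
\end{equation}
with a nonzero positive measure $\nu$. This class contains the electrostatic interaction of indirect excitons averaged over the radial profile [SI]. The exciton number is fixed up to a small tolerance $\eta$ by the condition $|\int\rho\,dx-fL|\le\eta L$, where $0<f<1$ is the filling.

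Both the binding and the tail have a role. With a repulsive contact force the ground state is uniform. With $v=0$ the grand canonical structure factor has no peak at a nonzero wave number, for any local interaction and any temperature [SI]. Equation \eqref{old} shows the same difficulty. Used as a statistical weight, it gives $n$ a variance of about $2n$, twice that of randomly placed points.

The local part of \eqref{E} is governed by the transfer operator \cite{Scalapino}
\begin{equation}
\hat H=-\frac\theta4\Delta+\frac V\theta ,
\label{H}
\end{equation}
which acts in the plane of $\psi$. Its potential has a point well at $\rho=0$ and a circular well at $\rho=1$. No geometric symmetry relates the two, so one might expect thermal fluctuations to favor one of them. They do not, because $\hat H$ commutes with the integral operator
\begin{equation}
K(\rho,\rho')=\exp\Bigl[-\frac{(\rho+\rho'-1)^2+2\rho\rho'}{2\theta}\Bigr].
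\label{K}
\end{equation}
This kernel is concentrated near $(0,1)$ and $(1,0)$, and thus exchanges liquid and vacuum. It is an adaptation of the Laplace self-duality of the logistic Feller diffusion \cite{Hutzenthaler}, and related spectral equivalences are known for sextic oscillators \cite{Dunning}. As a result, $\mu_0$ needs no thermal correction.

An edge can occupy of order $1/\varepsilon$ distinguishable positions. Each bead therefore carries the entropy $2k_B\ln(w/\xi)$. Our estimates include all fluctuations of the phase and show that nothing else contributes at this order [SI]. The free energy of a bead boundary is then $\sigma(1-t)$, where
\begin{equation}
t=\frac{T}{T_*},\qquad k_BT_*=\frac{\sigma}{2\ln(w/\xi)} .
\label{t}
\end{equation}
Note that $k_BT_*\ll\sigma$. Entropy can thus change the number of beads at a temperature too low to disorder them.

For a given $n$, the dipolar energy is lowest for the \textit{regular array} of equal and equally spaced beads, as in \cite{GLL}. Up to a constant, the free energy of this array is
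\begin{equation}
F(n)=n\,[1-t-W(L/n)],
\label{F}
\end{equation}
with $W(l)=\int\alpha^{-2}\omega(\alpha l)\,\nu(d\alpha)$ and
\begin{equation*}
\omega(u)=\frac{2}{\coth[fu/2]+\coth[(1-f)u/2]} .
\end{equation*}
To state the result, put $b=1-1/\sqrt2$, a level that separates dense from dilute regions. Let $g(x,y)$ be the thermal average of $e^{i[\arg\psi(y)-\arg\psi(x)]}$ at a given density profile.

\medskip
\noindent\textbf{Theorem.} \textit{Fix $L$, $f$, $v$ and $0\le t<1$. Let $\varepsilon,\theta\to0$ with $2\theta\ln(1/\varepsilon)\to t$. For each $\delta>0$ and each sufficiently small fixed $\eta>0$ there is $c>0$ such that, with probability at least $1-e^{-c/\theta}$, the following holds.}

\textit{(i) There is a regular array $A_*$ of $n_0$ beads, where $n_0$ minimizes \eqref{F} over positive integers, such that $\int(\rho-1_{A_*})^2dx\le\delta$. At all points farther than $\delta$ from its edges, $\rho>b$ inside $A_*$ and $\rho<b$ outside.}

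\textit{(ii) Suppose also that $\theta/\varepsilon^2\to\infty$. For $x,y\in A_*$ farther than $\delta$ from the edges and from each other,}
\begin{equation}
g(x,y)=o(1)+\begin{cases}e^{-|x-y|/\ell_\phi}&\text{in one bead},\\0&\text{in different beads}.\end{cases}
\label{g}
\end{equation}
\textit{Here $\ell_\phi=4\varepsilon/\theta$, and $|x-y|$ is measured along the bead.}
\medskip

The function $F$ is strictly convex. The number $n_0$ is one of the integers adjacent to $L/l_0$, where the period $l_0$ solves
\begin{equation}
1-t=\int\frac{\omega(\alpha l_0)-\alpha l_0\,\omega'(\alpha l_0)}{\alpha^2}\,\nu(d\alpha).
\label{period}
\end{equation}
The right-hand side increases from $0$ to $\gamma=\int_0^\infty xv(x)\,dx$. The solution is unique if $1-t<\gamma$, and otherwise $n_0=1$. Equation \eqref{period} takes the place of the Arrhenius law, and every quantity in it is fixed by the Hamiltonian, the filling and $T$. At fixed filling it makes $n_0$ proportional to the ring length, the trend fitted in \cite{Andreev13}. Bead numbers that do not minimize $F$ have exponentially small probability.

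Equation \eqref{g} gives the coherence pattern of the MOES. For $\varepsilon^2\ll\theta\ll\varepsilon$, which lies at $t=0$, each bead is a true condensate. At a given density profile, the one-body density matrix then has $n_0$ macroscopic eigenvalues, each equal to $N/n_0$ to leading order. For $\theta\gg\varepsilon$, which includes all $t>0$, the beads are quasicondensates. Their spatial order survives this loss of internal coherence.

We now follow the array in temperature. For a given shape of $v$ and a given filling, Eq.~\eqref{period} shows that the period is a scaling function of the single variable $(1-t)/\gamma$. Consider a dipolar tail $v\simeq v_3/|x|^3$ with $\gamma<1$. Below $t_1=1-\gamma$ the liquid forms a single arc. Just above $t_1$ [SI],
\begin{equation}
\frac1{l_0}\simeq\frac{t-t_1}{v_3J},\qquad J=\int_0^\infty[1-\omega(u)]\,du,
\label{onset}
\end{equation}
with $J=4\ln2$ at half filling. On a long ring $F/L$ vanishes below $t_1$ and behaves as $-(t-t_1)^2/2v_3J$ above it. The specific heat of the pattern therefore jumps, as in a second order transition. This singularity belongs to the limit $\varepsilon\to0$ followed by $L\to\infty$. At the other end, the period shrinks to zero as $T\to T_*$. If $v$ has a finite slope at the origin, then
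\begin{equation}
l_0\simeq\Bigl[\frac{6(1-t)}{f^2(1-f)^2|v'(0^+)|}\Bigr]^{1/3}.
\label{collapse}
\end{equation}

These are asymptotic statements about the equilibrium model \eqref{E} with $v$ held fixed. They omit the exciton lifetime and do not cover $t\ge1$. The model also needs a binding force, whereas luminescence shifts indicate a net repulsion in the observed beads \cite{Yang}. We therefore do not claim that existing experiments lie in this regime, and we fit no data.

To conclude, we have obtained a necklace of independent condensates directly from a Gibbs distribution. Equal spacing and mutual incoherence, which were inputs of the thermodynamic theory of the MOES, are now consequences. Entropy does promote fragmentation, as proposed in \cite{Andreev13}. It comes from the positions of the bead edges, and it is balanced against the boundary and dipolar energies through Eq.~\eqref{period}.

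\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Information}

\subsection*{1. The local measure}

Put $s=x/\varepsilon$ and $\Lambda=L/\varepsilon$, so that $\theta\ln\Lambda\to t/2$. Let $P_0$ be the distribution with $v=0$ and no constraint on $N$. It is the loop measure of planar Brownian motion with generator $\theta\Delta/4$ and duration $\Lambda$, weighted by $\exp(-\theta^{-1}\int V\,ds)$ and normalized by $Z_0=\mathrm{Tr}\,e^{-\Lambda\hat H}$ \cite{Simon}. The full distribution is obtained by inserting $e^{-U/\theta}$ and the constraint. We call its partition function $Z$. Below, $C$ and $c$ are positive constants independent of $\varepsilon$ and $\theta$, and $\|\cdot\|$ is the $L^2$ or operator norm.

The operator $\hat H\ge0$ has discrete spectrum and a unique normalized positive ground state $u_0$, which is radial. The trial function $e^{-\rho/\theta}$ gives $E_0\le C$ for its energy. The Golden--Thompson inequality gives $\mathrm{Tr}\,e^{-\hat H}\le(\pi\theta)^{-1}\int e^{-V/\theta}d^2z\le C/\theta$, and the same bound holds with $V/2$ in place of $V$. Also, $e^{-\hat H}$ is dominated by the free heat kernel. Hence
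\begin{equation}
e^{-\Lambda E_0}\le Z_0\le(C/\theta)\,e^{-\Lambda E_0},\qquad \sup u_0\le C\theta^{-1/2}.
\label{Z0}
\end{equation}
By the exponential Chebyshev inequality, $P_0(\int V\,ds>Y)\le(C/\theta)\,e^{-Y/2\theta+\Lambda E_0}$. Take $Y$ to be a large multiple of $1+\theta\Lambda$. Let $\chi$ be the indicator of $\{\rho>b\}$, and note that $(\rho-\chi)^2\le4V$. For every fixed $D$ we obtain
\begin{equation}
\|\rho-\chi\|^2\le4\int V\,dx\le C_D(\varepsilon+\theta)
\label{bulk}
\end{equation}
outside an event of $P_0$-probability at most $e^{-D/\theta}$.

\subsection*{2. Exchange of liquid and vacuum}

On radial functions $\hat H=-\theta\,\partial_\rho\rho\,\partial_\rho+V/\theta$, acting in $L^2(d\rho)$. Differentiating \eqref{K} gives
\begin{equation*}
\hat H_\rho K=\bigl[2\rho+2\rho'-1-4\theta^{-1}\rho\rho'(\rho+\rho'-1)\bigr]K .
\end{equation*}
The right-hand side is symmetric in $\rho$ and $\rho'$. Since $K$ is smooth and decays rapidly, it commutes with $\hat H$, and so $Ku_0=\lambda u_0$. Both $K$ and $u_0$ are positive, so $\lambda=\|K\|$ by the Perron--Frobenius theorem. On $[0,\theta]\times[1,1+\theta]$ we have $K\ge e^{-4}$, which gives $\lambda\ge e^{-4}\theta$.

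Split $u_0=u_<+u_>$ at $\rho=b$. The numerator in the exponent of \eqref{K} is at least $(1-2b)^2$ when $\rho,\rho'\le b$. It is at least $2b^2+(\rho+\rho'-1)^2$ when $\rho,\rho'\ge b$. Both diagonal blocks of $K$ therefore have Hilbert--Schmidt norm at most $Ce^{-c/\theta}$. Take the scalar products of $Ku_0=\lambda u_0$ with $u_<$ and $u_>$, and subtract. The off-diagonal terms cancel, leaving
\begin{equation*}
\lambda\bigl(\|u_<\|^2-\|u_>\|^2\bigr)=\langle u_<,Ku_<\rangle-\langle u_>,Ku_>\rangle .
\end{equation*}
It follows that
\begin{equation}
\|u_<\|^2\to\tfrac12,\qquad\|u_>\|^2\to\tfrac12 .
\label{half}
\end{equation}

\subsection*{3. The cost of an edge}

Let $M$ be the Feynman--Kac operator for paths of duration $2R+1$ that touch the level $\rho=b$ during the central unit interval. Let $B_-=\{\rho<a\}$ and $B_+=\{|\rho-1|<a\}$. We claim that for every $\zeta>0$ there are a small $a>0$ and a large $R$ such that, for small $\theta$,
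\begin{align}
u_0&\le e^{-(1/4-\zeta)/\theta}\quad\text{for }|\rho-b|\le a,\label{agmon}\\
\|M\|&\le e^{-(1/2-\zeta)/\theta},\label{M}\\
e^{-R\hat H}(z,z')&\ge e^{-(1/2+\zeta)/\theta}\quad\text{for }z\in B_-,\ z'\in B_+.\label{cross}
\end{align}

The action $S=\int(|\dot z|^2+V)\,ds$ satisfies $S\ge2\int\sqrt V\,|dz|$. Passing between densities $\rho_1,\rho_2\in[0,1]$ thus costs at least $\frac12|(1-\rho_1)^2-(1-\rho_2)^2|$. Our choice of $b$ makes this equal to $1/4$ from $b$ to either well. Consider a path of duration at least $R$ that starts near the level $b$. Either it stays in $\{V>a\}$ and costs at least $aR$, or it reaches $\{V\le a\}$ and costs nearly $1/4$ or more. For small $a$ and then large $R$, we have $S\ge1/4-\zeta/4$ in both cases. A path counted by $M$ pays this on both sides of the touching point. These bounds persist if $V$ is truncated at $1$.

We use Schilder's theorem in the following form \cite{FW}. On a fixed time interval, consider the paths with a given starting point and $\int|\dot z|^2ds\le S_0$. The probability that the Brownian path lies outside a fixed uniform neighborhood of this set is at most $e^{-(S_0-o(1))/\theta}$, uniformly in the starting point. The truncated $V$ is uniformly continuous. Dividing the values of the kinetic action into finitely many thin layers therefore bounds the Feynman--Kac weight of a set of paths by $e^{-(S_1-o(1))/\theta}$, where $S_1$ is the infimum of $S$ over any fixed neighborhood of that set.

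Applied to $u_0=e^{RE_0}e^{-R\hat H}u_0$ together with \eqref{Z0}, this gives \eqref{agmon}. It also bounds $\sup_z\int M(z,z')\,d^2z'$. The kernel $M$ is symmetric and nonnegative, so the Schur test gives \eqref{M}.

For \eqref{cross}, take a path $p$ that goes from $z$ to the origin, waits there, and then moves radially to $z'$ with $|\dot p|=\sqrt V$ outside $B_\pm$. For large $R$ it can be chosen with $S[p]\le1/2+O(a)$. Shift the Brownian bridge by $p$ and apply Jensen's inequality. This yields $e^{-R\hat H}(z,z')\ge(\pi\theta R)^{-1}e^{-S[p]/\theta-C}$, uniformly in $z$ and $z'$.

Next let $\hat H_-$ and $\hat H_+$ be the Dirichlet restrictions of $\hat H$ to $\rho<b$ and $\rho>b$, with ground states $u_\pm$ and energies $E_\pm\ge E_0$. As a trial function take $\varphi u_0$, where the cutoff $\varphi$ rises from $0$ to $1$ across the layer in \eqref{agmon} on the relevant side. Equations \eqref{half} and \eqref{agmon} give
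\begin{equation*}
E_\pm-E_0\le\frac\theta4\,\frac{\int|\nabla\varphi|^2u_0^2}{\int\varphi^2u_0^2}\le Ce^{-(1/2-2\zeta)/\theta}.
\end{equation*}
Choosing $4\zeta<1-t$, we find $\Lambda(E_\pm-E_0)\to0$. Moreover, $\int Vu_\pm^2\le C\theta$, so at least half of the mass of $u_\pm$ lies in $B_\pm$. As in \eqref{Z0}, $\sup u_\pm\le C\theta^{-1/2}$, and hence $\int_{B_\pm}u_\pm\ge c\theta^{1/2}$. The spectral theorem now gives, for all $0\le\ell\le\Lambda$,
\begin{equation}
\langle1_{B_\pm},e^{-\ell\hat H_\pm}1_{B_\pm}\rangle\ge c\,\theta\,e^{-\ell E_0}.
\label{stay}
\end{equation}

\subsection*{4. Probabilities of bead patterns}

Call a point with $\rho=b$ a contact. Fix a small distance $h>0$ in the variable $x$. Let $k$ be the largest number of contacts whose mutual distances are all at least $h$. We first show that, for every fixed $j$,
\begin{equation}
P_0(k\ge j)\le\exp\{-[j(1-t)/2-o(1)]/\theta\}.
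\label{upper}
\end{equation}
Cover the ring by at most $\Lambda+1$ unit intervals in $s$, and choose $j\ge1$ of them containing such contacts. For small $\varepsilon$ the corresponding windows of length $2R+1$ are far apart. The weight of this choice is
\begin{equation*}
\mathrm{Tr}\prod_{i=1}^jMe^{-\ell_i\hat H}\le\|M\|^j\,(C/\theta)\,e^{-\Lambda E_0},
\end{equation*}
where $\ell_i$ are the distances between windows. There are at most $(\Lambda+1)^j$ choices. Equations \eqref{Z0} and \eqref{M} give \eqref{upper}, since $\zeta$ is arbitrary.

Now let $A$ be a union of $n\ge1$ separated arcs. We show that, for small fixed $h$,
\begin{equation}
P_0(\chi=1_A\text{ at all points farther than $h$ from the edges of }A)\ge\exp\{-[n(1-t)+o(1)]/\theta\}.
\label{lower}
\end{equation}
Within distance $h$ of each edge, lay out at least $h/\varepsilon R$ nonoverlapping windows of length $R$ in $s$, and select one. Between the selected windows, require the path to stay on the side of $b$ prescribed by $A$ and to start and end in the corresponding set $B_\pm$. Different selections give disjoint events, because they prescribe opposite sides at the end of the earlier of two different windows. By \eqref{cross} and \eqref{stay}, each event has weight at least
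\begin{equation*}
e^{-2n(1/2+\zeta)/\theta}\,(c\theta)^{2n}\,e^{-\Lambda E_0}.
\end{equation*}
Multiplying by $(h/\varepsilon R)^{2n}$ and dividing by $Z_0$ proves \eqref{lower}.

\subsection*{5. The dipolar energy}

The following is the ring version of the periodicity theorem of \cite{GLL}, with a short variational proof. Let $A$ have total length $fL$ and consist of $n$ arcs of lengths $p_i$, separated by gaps of lengths $q_i$. The periodized kernel $e^{-\alpha|x|}$ is $2\alpha(\alpha^2-\partial_x^2)^{-1}$. Its contribution to $U(1_A)$ is therefore
\begin{equation*}
U_\alpha=\frac{fL}\alpha-\frac1\alpha\min_\varphi\int_0^L\bigl[(\varphi-1_A)^2+\alpha^{-2}\varphi'^2\bigr]dx .
\end{equation*}
Restrict $\varphi$ to take one value $\beta\in(0,1)$ at all the edges, and minimize on each interval separately. This gives
\begin{equation*}
U_\alpha\ge\frac{fL}\alpha-\frac2{\alpha^2}\sum_{i=1}^n\Bigl[(1-\beta)^2\tanh\frac{\alpha p_i}2+\beta^2\tanh\frac{\alpha q_i}2\Bigr].
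\end{equation*}
Since $\tanh$ is strictly concave, the sum is largest exactly when all $p_i$ are equal and all $q_i$ are equal. Optimizing $\beta$ for that case gives $U_\alpha\ge fL/\alpha-n\alpha^{-2}\omega(\alpha L/n)$. The regular array attains this bound, because by symmetry its minimizing $\varphi$ has the same value at every edge. Integration over $\nu$ yields
\begin{equation}
U(1_A)\ge\tfrac12fL\textstyle\int v\,dx-nW(L/n),
\label{dip}
\end{equation}
with equality only for the regular array.

The function $\omega$ is the harmonic mean of $\tanh(fu/2)$ and $\tanh[(1-f)u/2]$. It is thus strictly concave, rises from $0$ to $1$, and satisfies $\omega\le u$. Consequently $\omega-u\omega'$ increases strictly from $0$ to $1$. Since $F'(n)=1-t-[W(l)-lW'(l)]$ at $l=L/n$, the strict convexity of $F$ and the statements accompanying Eq.~\eqref{period} follow.

\subsection*{6. Proof of part (i)}

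Consider pairs $(k,A)$, where $A$ is a union of $n(A)\le k/2$ arcs. The empty set and the whole ring are allowed, with $n=0$. Define
\begin{equation*}
G(k,A)=k(1-t)/2+U(1_A),\qquad G_*=F(n_0)+\tfrac12fL\textstyle\int v\,dx .
\end{equation*}
By \eqref{dip}, $G\ge G_*$ whenever $|A|=fL$. Equality holds only if $k=2n(A)$ and $A$ is an optimal regular array. Note also that $U\ge0$, and that $U$ is continuous in $L^2$ because $v$ is integrable.

For each $\delta_1>0$ there are $\eta_0>0$ and $0<c_1<1/2$ with the following property:
\begin{quote}
$(*)$ If $\bigl||A|-fL\bigr|\le2\eta_0L$ and $G(k,A)\le G_*+3c_1$, then $k=2n(A)$, and $A$ has as many edges as some optimal array, each within $\delta_1$ of the corresponding edge of that array.
\end{quote}
Otherwise there would be a sequence of counterexamples with $\eta_0,c_1\to0$. Along it $k$ is bounded, so we may assume that $k$ and $n(A)$ are constant and that the edges converge. The limit $A_\infty$ has length $fL$ and satisfies $G(k,A_\infty)\le G_*$. It is therefore optimal, and $k=2n(A_\infty)\le2n(A)\le k$. No edges merge in the limit, which is a contradiction.

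Fix $\eta<\eta_0$. Apply \eqref{lower} to an optimal array, together with \eqref{bulk} for $D=G_*+2$. For small $h$, the resulting profiles satisfy the constraint on $N$, and their energy $U$ is arbitrarily close to that of the array. Hence
\begin{equation}
Z/Z_0\ge e^{-(G_*+o(1))/\theta}.
\label{den}
\end{equation}

For the upper bound, choose an integer $k_0$ with $k_0(1-t)/2>G_*+2$. Profiles that have $k>k_0$ or violate \eqref{bulk} contribute at most $e^{-(G_*+1)/\theta}$ to $Z/Z_0$, by \eqref{upper} and $U\ge0$.

For any other profile, choose $k$ contacts at mutual distances at least $h$, and remove the open arcs of radius $h$ around them. By maximality of $k$, this removes all contacts. Thus $\chi$ is constant on each of the remaining components, of which there are at most $\max(k,1)$. Extend $\chi$ across each removed component by its value on the left. The result is the indicator of a set $A$ with $2n(A)\le k$ and
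\begin{equation*}
\|\rho-1_A\|\le\sqrt{2k_0h}+o(1).
\end{equation*}
Take $h<\delta_1$ so small that $\bigl||A|-fL\bigr|\le2\eta L$ and $U(\rho)\ge U(1_A)-c_1$.

If $G(k,A)>G_*+3c_1$, then $U(\rho)\ge G_*+2c_1-k(1-t)/2$. By \eqref{upper}, all such profiles together contribute at most $e^{-(G_*+2c_1-o(1))/\theta}$ to $Z/Z_0$. Comparison with \eqref{den} shows that all the profiles discarded so far have total probability at most $e^{-c_1/\theta}$.

The remaining profiles satisfy $(*)$. Each removed component carries at most one edge of $A$, so $k=2n(A)$ forces the removed arcs to be disjoint and to carry one edge each. Hence $\chi=1_{A_*}$ at all points farther than $3\delta_1$ from the edges of an optimal array $A_*$. With \eqref{bulk} and a sufficiently small $\delta_1$, this proves (i).

The same upper estimate bounds $-\theta\ln(Z/Z_0)$ from below by the infimum of $G$ over $\bigl||A|-fL\bigr|\le2\eta L$, up to an arbitrarily small error. By compactness this infimum tends to $G_*$ as $\eta\to0$. Together with \eqref{den}, this identifies $G_*$ as the limiting free energy of the pattern.

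\subsection*{7. Proof of part (ii)}

Both $U$ and the constraint depend only on $\rho$, so they leave the conditional law of the phase unchanged. By the skew-product decomposition of planar Brownian motion \cite{Ito}, the phase at a given $\rho$ is a Brownian loop on the circle. Along an arc, its $m$th Fourier mode is damped by $e^{-m^2I}$, where $I=(\theta/4\varepsilon)\int dx/\rho$ over that arc. If $I$ and $I'$ belong to the two arcs joining $x$ and $y$, then exactly
\begin{equation}
g(x,y)=\frac{\sum_{m\in\mathbb Z}e^{-(m+1)^2I-m^2I'}}{\sum_{m\in\mathbb Z}e^{-m^2(I+I')}} .
\label{phase}
\end{equation}

We work on the event constructed in Sec.~6. In the middle half of a gap we have $\rho<b$, and hence $\rho\le2V$. Equation \eqref{bulk} gives $\int\rho\,dx\le C(\varepsilon+\theta)$ there. By the Cauchy--Schwarz inequality, any arc containing a gap has
\begin{equation*}
I\ge\frac{c\,\theta}{\varepsilon(\varepsilon+\theta)}\to\infty .
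\end{equation*}
For points in different beads both arcs contain a gap, so $g\to0$. For points in one bead $I'\to\infty$, so $g=e^{-I}+o(1)$. Between such points $\rho>b$, and therefore
\begin{equation*}
\int_x^y|\rho^{-1}-1|\,dx\le b^{-1}\sqrt L\,\|\rho-\chi\|\to0 .
\end{equation*}
Thus $I=(1+o(1))|x-y|/\ell_\phi$, which proves \eqref{g}.

The conditional density matrix is $\sqrt{\rho(x)\rho(y)}\,g(x,y)$, with $|g|\le1$. For $\varepsilon^2\ll\theta\ll\varepsilon$, and then $\delta\to0$, it approaches $\sum_i1_{A_i}(x)1_{A_i}(y)$ in Hilbert--Schmidt norm, where $A_i$ are the beads. This operator has $n_0$ nonzero eigenvalues, all equal to $fL/n_0$.

\subsection*{8. Auxiliary formulas}

\textit{The exciton interaction.} Two excitons with layer separation $d$, in a medium with dielectric constant $\kappa$, interact through
\begin{equation*}
\frac{2e^2}\kappa\Bigl(\frac1r-\frac1{\sqrt{r^2+d^2}}\Bigr)=\frac{4e^2}{\pi\kappa}\int_0^\infty(1-\cos kd)\,K_0(kr)\,dk ,
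\end{equation*}
where $K_0$ is the modified Bessel function. Neglect the curvature of the ring and average over a normalized, square-integrable radial density with Fourier transform $\hat p$. This gives
\begin{equation*}
\mathcal V(X)=\frac{2e^2}{\pi\kappa}\int_{\mathbb R}dq\,|\hat p(q)|^2\int_0^\infty dk\,(1-\cos kd)\,\frac{e^{-\alpha|X|}}\alpha,\qquad\alpha=\sqrt{q^2+k^2}.
\end{equation*}
This kernel is integrable and has the form \eqref{v}, with $\nu(d\alpha)\simeq\frac12v_3\alpha^2d\alpha$ at small $\alpha$.

\textit{Limits of the period.} For such a measure and large $l_0$, Eq.~\eqref{period} becomes
\begin{equation*}
\gamma-(1-t)\simeq\frac{v_3}{2l_0}\int_0^\infty(1-\omega+u\omega')\,du=\frac{v_3J}{l_0},
\end{equation*}
which is \eqref{onset}. The free energy per unit length follows by integrating $\partial_t(F/L)=-1/l_0$. At small $u$ we have $\omega-u\omega'\simeq f^2(1-f)^2u^3/6$. Since $\int\alpha\,\nu(d\alpha)=|v'(0^+)|$, dominated convergence gives \eqref{collapse}.

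\textit{Absence of order without binding or without the tail.} The kernel \eqref{v} has a positive Fourier transform, and $\int[(\sqrt\rho)']^2dx$ is convex in $\rho$. With a repulsive contact force the energy is thus strictly convex in $\rho$, and the ground state is uniform. For $v=0$ and any confining local potential, expand in the eigenstates of the transfer operator \cite{Scalapino}. At an allowed wave number $q\ne0$, the structure factor is
\begin{equation*}
\frac1{Z_0}\sum_{i,j}|\langle i|\rho|j\rangle|^2\,\frac{(E_i-E_j)(e^{-\Lambda E_j}-e^{-\Lambda E_i})}{(E_i-E_j)^2+q^2}.
\end{equation*}
Every term is nonnegative and nonincreasing in $|q|$, so no period is selected.

\end{document}
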